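\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ps}{[\![t]\!]}
\newcommand{\mlct}{\widehat{\operatorname{lct}}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\jetcodim}{jet-codim}

\title{Volumes of sets of arcs via the chain rule}
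\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E18; Secondary 13H15, 13N05, 14B05}
\keywords{Arc space, volume, jet-codimension, K\"ahler differentials}

\begin{document}

\maketitle

\section{Introduction}

In this note we give a short proof of the inequality of de Fernex and
Musta\c{t}\u{a} between the volume of a set of arcs and its jet-codimension.
The proof consists of some linear algebra, the chain rule, and a count of
monomials, and it does not need their Cohen--Macaulay hypothesis.
Throughout, $k$ is an algebraically closed field of characteristic zero,
$X=\Spec(R)$ is an affine variety over $k$ of dimension $n\ge 1$, and $x\in X$
is a closed point with ideal $\fm$.

We write $\pi\colon X_\infty\to X$ and $\pi_p\colon X_\infty\to X_p$ for the
projections from the arc scheme to $X$ and to the scheme of $p$-jets. A point
$\gamma\in X_\infty$ with residue field $K$ gives a $k$-algebra homomorphism
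$\gamma^*\colon R\to K\ps$, and $\ord_\gamma(f)$ denotes the order of
$\gamma^*(f)$ in $t$. Following \cite{dFM15}, we attach to a subset
$C\subseteq X_\infty$ the ideals and the number
\[
\fb_m(C)=\bigcap_{\gamma\in C}\{f\in R\mid \ord_\gamma(f)\ge m\},
\qquad
\vol(C)=\limsup_{m\to\infty}\frac{n!\cdot\ell(R/\fb_m(C))}{m^n},
\]
where $\ell$ is the length. For a single arc we put
\[
\jetcodim(\gamma)=\lim_{p\to\infty}
\Big((p+1)n-\dim\overline{\{\pi_p(\gamma)\}}\Big),
\qquad
\codim(\gamma)=\dim\cO_{X_\infty,\gamma}.
\]
The invariants $\jetcodim(C)$ and $\codim(C)$ are the minima of these two
functions over the generic points of the irreducible components of
$\overline C$.

\begin{thm}\label{t:main}
Let $C\subseteq X_\infty$ be a subset with $\pi(C)=\{x\}$. Then
\begin{equation}\label{eq:length}
n!\cdot\ell(R/\fb_m(C))\ge\left(\frac{mn}{\jetcodim(C)}\right)^{n}
\quad\text{for all } m\ge 1,
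\end{equation}
and consequently
\begin{equation}\label{eq:main}
\vol(C)^{1/n}\cdot\jetcodim(C)\ge n.
\end{equation}
When $X$ is smooth, both inequalities also hold with $\codim(C)$ in place of
$\jetcodim(C)$.
\end{thm}

We read \eqref{eq:main} as $\vol(C)^{1/n}\ge n/\jetcodim(C)$, with
$n/\infty=0$, and likewise for $\codim(C)$. Some such convention is needed,
since the constant arc at $x$ has volume zero. For Cohen--Macaulay $X$, the
inequality \eqref{eq:main} and its version with $\codim(C)$ are the main
theorem of \cite{dFM15} (Theorem~1.3 there).

Theorem~\ref{t:main} follows at once from an upper bound for orders of
vanishing along one arc. We order the monomials in $k[T_1,\dots,T_n]$
lexicographically, comparing first the exponents of $T_n$, then those of
$T_{n-1}$, and so on.

\begin{thm}\label{t:weights}
Let $\gamma\in\pi^{-1}(x)$ be an arc of finite jet-codimension. There are
$y_1,\dots,y_n\in\fm$ and positive integers $a_1,\dots,a_n$, with
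$a_1+\dots+a_n\le\jetcodim(\gamma)$, such that
\[
\ord_\gamma\big(P(y_1,\dots,y_n)\big)\le a_1u_1+\dots+a_nu_n
\]
for every nonzero $P\in k[T_1,\dots,T_n]$ with leading monomial
$T_1^{u_1}\cdots T_n^{u_n}$.
\end{thm}

We also recover \cite[Theorem~1.4]{dFM15}, again for all varieties. For a
birational morphism $Y\to X$ with $Y$ smooth and a prime divisor $E\subset Y$,
let $\widehat a_E=1+\ord_E(\Fitt^0(\Omega_{Y/X}))$. The Mather log canonical
threshold $\mlct(\fa)$ of an ideal $\fa$ is the infimum of
$\widehat a_E/\ord_E(\fa)$ over all such $E$ with $\ord_E(\fa)>0$.

\begin{cor}\label{c:lct}
If $\fa\subset R$ is $\fm$-primary, with Hilbert--Samuel multiplicity $e(\fa)$,
then
\[
\big(n!\cdot\ell(R/\fa)\big)^{1/n}\cdot\mlct(\fa)\ge n
\quad\text{and}\quad
e(\fa)^{1/n}\cdot\mlct(\fa)\ge n.
\]
\end{cor}

The argument in \cite{dFM15} runs the other way. It obtains \eqref{eq:main}
from the Cohen--Macaulay case of Corollary~\ref{c:lct} by describing the
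components of contact loci in terms of divisorial valuations. That case comes
from a theorem on generic projections, proved with intersection theory, the
Negativity Lemma, and the estimates of de Fernex, Ein and Musta\c{t}\u{a}
\cite{dFEM03,dFEM04}. These estimates in turn rest on degeneration to monomial
ideals, semicontinuity of log canonical thresholds, and Howald's formula.
One can shorten this route, and remove the Cohen--Macaulay hypothesis, by
using that a general projection to $\A^n$ preserves jet-codimension
(see \cite[Theorem~8.1]{CdFD22} and \cite[Corollary~9.3.3]{DMO26}). One then
still needs the smooth case from \cite{dFEM04} and the relation between contact
loci and thresholds. In the smooth case, a stronger bound on the threshold is
due to Demailly and Pham \cite{DP14}, and Baily \cite{Bai26} has recently
reproved it by induction on hyperplane sections, using birational geometry.

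Our proof of Theorem~\ref{t:main} uses none of these results, and no
resolution of singularities, degeneration, or threshold appears in it.
Several of its ideas do have precedents. Leading monomials, the volume of a
simplex, and the inequality of arithmetic and geometric means are already used
in \cite{dFEM04}. De Fernex and Docampo \cite{dFD20} studied jet-codimension
through differentials, and our derivation $\delta$ is an instance of their
Lemma~5.1. Lemma~\ref{l:generators} is an elementary substitute for the general
projections of \cite[Proposition~2.4]{dFM15} and \cite{CdFD22}. Combining
derivatives, a tower of fields, and a count of lattice points is familiar from
the multiplicity estimates in Faltings' product theorem; see \cite{Mor18}.
Finally, according to \cite[\S1.2]{Bai26}, a recent preprint of Pham studies
the restrictions of a valuation to a flag of polynomial subrings by means of
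pluripotential theory. We use such a flag as well, but know his argument only
from that description.

Section~\ref{s:weights} constructs the integers $a_i$ and proves
Theorem~\ref{t:weights}. Theorem~\ref{t:main} and Corollary~\ref{c:lct} are
deduced in Section~\ref{s:volume}.

\section{The weights of an arc}\label{s:weights}

Fix an arc $\gamma\in\pi^{-1}(x)$, with residue field $K$, and let
$d\colon K\to\Omega=\Omega_{K/k}$ be the universal derivation. If $V$ is a
$K$-vector space, then the power series $\omega=\sum_{j\ge0}\omega_jt^j$ with
coefficients in $V$ form a $K\ps$-module $V\ps$. We put
$\ord(\omega)=\inf\{j\mid\omega_j\ne0\}$, with $\inf\emptyset=\infty$. Looking
at lowest terms, we see that
\begin{equation}\label{eq:additive}
\ord(g\omega)=\ord(g)+\ord(\omega)\quad\text{for } g\in K\ps,\ \omega\in V\ps.
\end{equation}

For $f\in R$, write $\gamma^*(f)=\sum_j f_jt^j$ and differentiate the
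coefficients:
\[
\delta_jf=d(f_j)\in\Omega,
\qquad
\delta f=\sum_{j\ge 0}(\delta_jf)\,t^j\in\Omega\ps.
\]
Since $d(0)=0$, we have
\begin{equation}\label{eq:order}
\ord(\delta f)\ge\ord_\gamma(f).
\end{equation}
The map $\delta$ is $k$-linear, and the Leibniz rule for $d$ gives
$\delta(fg)=\gamma^*(f)\,\delta g+\gamma^*(g)\,\delta f$. Hence, for
$y=(y_1,\dots,y_r)\in R^r$ and $P\in k[T_1,\dots,T_r]$, we have the chain rule
\begin{equation}\label{eq:chain}
\delta\big(P(y)\big)=\sum_{i=1}^r\gamma^*\big((\partial_iP)(y)\big)\,\delta y_i,
\qquad\text{where } \partial_i=\partial/\partial T_i.
\end{equation}

Let $V_p\subseteq\Omega$ be the $K$-span of the $\delta_jf$ with $f\in R$ and
$j\le p$. The corresponding elements $f_j\in K$ generate the residue field of
$\pi_p(\gamma)$ over $k$. In characteristic zero, elements of $K$ are
algebraically independent over $k$ if and only if their differentials are
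linearly independent over $K$ (see \cite[Theorem~16.14]{Eis95}). Thus
$\dim_KV_p$ is the transcendence degree of this residue field, that is,
\begin{equation}\label{eq:dim}
\dim_KV_p=\dim\overline{\{\pi_p(\gamma)\}}.
\end{equation}

\begin{lem}\label{l:generators}
There are $y_1,\dots,y_n\in\fm$ such that, for every $p$, the space $V_p$ is
spanned by the $\delta_jy_i$ with $1\le i\le n$ and $0\le j\le p$.
\end{lem}

\begin{proof}
Choose $y_1,\dots,y_r\in\fm$, with $r\ge n$ as small as possible, such that
\[
\delta(R)\subseteq K\ps\,\delta y_1+\dots+K\ps\,\delta y_r.
\]
Such families exist: by \eqref{eq:chain}, generators of the $k$-algebra $R$
lying in $\fm$ will do. It is enough to show that $r=n$, since the lemma then
follows by comparing coefficients of $t^j$.

If $r>n$, the $y_i$ are algebraically dependent over $k$, so we may choose a
nonzero polynomial $Q$ of least degree with $\gamma^*(Q(y))=0$. As $Q$ is not
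constant, some $\partial_iQ$ is nonzero, and then
$\gamma^*((\partial_iQ)(y))\ne0$ by minimality of the degree. By
\eqref{eq:order} and \eqref{eq:chain},
\[
\sum_{i=1}^r\gamma^*\big((\partial_iQ)(y)\big)\,\delta y_i=0.
\]
Multiplication by $t$ is injective on $\Omega\ps$, so we may divide this
nontrivial relation by a power of $t$ to make one of its coefficients a unit of
$K\ps$. The corresponding $y_i$ can then be omitted, contrary to the choice of
$r$.
\end{proof}

In particular, $\dim V_{p+1}\le\dim V_p+n$, so the sequence defining
$\jetcodim(\gamma)$ is nondecreasing and has a limit, possibly infinite. For
the rest of the section we fix $y=(y_1,\dots,y_n)$ as in the lemma and assume
that $\jetcodim(\gamma)<\infty$.

\begin{defi}
Let $W_i\subseteq\Omega$ be the $K$-span of all coefficients of
$\delta y_1,\dots,\delta y_i$, with $W_0=0$. The \emph{weights} of $\gamma$
with respect to $y$ are
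\[
a_i=\inf\{j\mid\delta_jy_i\notin W_{i-1}\},\qquad 1\le i\le n.
\]
\end{defi}

Note that $a_i\ge1$, since $\gamma^*(y_i)$ has no constant term.

\begin{lem}\label{l:sum}
We have $a_1+\dots+a_n\le\jetcodim(\gamma)$. In particular, the weights are
finite.
\end{lem}

\begin{proof}
Take any integers $b_i$ with $0\le b_i\le a_i$. Each of the finitely many
vectors $\delta_jy_i$ with $j<b_i$ lies in $W_{i-1}$. Hence, for all large $p$,
each of them is a linear combination of vectors $\delta_{j'}y_{i'}$ with $i'<i$
and $j'\le p$. By induction on $i$, all of them can be dropped from the
spanning set of $V_p$ given by Lemma~\ref{l:generators}. Therefore
\[
\dim_KV_p\le(p+1)n-(b_1+\dots+b_n)\quad\text{for } p\gg0,
\]
and \eqref{eq:dim} gives $b_1+\dots+b_n\le\jetcodim(\gamma)$. Since the
$b_i\le a_i$ were arbitrary, the lemma follows.
\end{proof}

The next lemma is the key point: on polynomials in the first $i$ variables,
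$\partial_i$ lowers the order along $\gamma$ by at most $a_i$.

\begin{lem}\label{l:derivative}
If $P\in k[T_1,\dots,T_i]$, then
\[
\ord_\gamma\big(P(y)\big)\le a_i+\ord_\gamma\big((\partial_iP)(y)\big).
\]
\end{lem}

\begin{proof}
Let a bar denote the image of a series in $(\Omega/W_{i-1})\ps$. The images of
$\delta y_1,\dots,\delta y_{i-1}$ vanish, so \eqref{eq:chain} becomes
\[
\overline{\delta\big(P(y)\big)}
=\gamma^*\big((\partial_iP)(y)\big)\cdot\overline{\delta y_i}.
\]
By \eqref{eq:order}, the left side has order at least $\ord_\gamma(P(y))$.
Since $\overline{\delta y_i}$ has order $a_i$, the right side has order exactly
$\ord_\gamma((\partial_iP)(y))+a_i$ by \eqref{eq:additive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weights}]
The bound on $a_1+\dots+a_n$ is Lemma~\ref{l:sum}. Given $P$, put $P_n=P$ and
$P_{i-1}=\partial_i^{u_i}P_i$ for $i=n,\dots,1$. By descending induction, $P_i$
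is a nonzero element of $k[T_1,\dots,T_i]$ with leading monomial
$T_1^{u_1}\cdots T_i^{u_i}$. Indeed, such a polynomial has degree $u_i$ in
$T_i$, so $P_{i-1}$ is $u_i!$ times the coefficient of $T_i^{u_i}$ in $P_i$.
Applying Lemma~\ref{l:derivative} $u_i$ times, we get
\[
\ord_\gamma\big(P_i(y)\big)\le a_iu_i+\ord_\gamma\big(P_{i-1}(y)\big).
\]
As $P_0$ is a nonzero constant, it has order $0$, and these $n$ inequalities
together give the theorem.
\end{proof}

\begin{eg}
The weights need not be the orders of the $y_i$. On $\A^2=\Spec k[y_1,y_2]$,
consider the arc
\[
\gamma^*(y_1)=\xi_2t^2+\xi_3t^3+\cdots,\qquad
\gamma^*(y_2)=\eta_3t^3+\eta_4t^4+\cdots
\]
whose coefficients are subject only to the relation $\eta_3^2=\xi_2^3$. Its
jet-codimension is $6$. We have $d\eta_3\in W_1$ and $d\eta_4\notin W_1$, so
$(a_1,a_2)=(2,4)$. The function $y_2^2-y_1^3$ has order $7$, which exceeds
$2\ord_\gamma(y_2)=6$ but is at most $2a_2=8$.
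\end{eg}

\section{Lower bounds for volumes and colengths}\label{s:volume}

It remains to count monomials.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $c=\jetcodim(C)$ is finite. Choose $\gamma\in\overline C$
with $\jetcodim(\gamma)=c$. Since $\pi^{-1}(x)$ is closed, we have
$\pi(\gamma)=x$. Vanishing of a given $f\in R$ to order at least $m$ is also a
closed condition on arcs, so $\ord_\gamma(f)\ge m$ for all $f\in\fb_m(C)$.

Take $y_i$ and $a_i$ as in Theorem~\ref{t:weights}, and consider the simplex
\[
\Delta=\{u\in\R_{\ge0}^n\mid a_1u_1+\dots+a_nu_n<m\}.
\]
By that theorem, a nontrivial $k$-linear combination of the monomials
$y_1^{u_1}\cdots y_n^{u_n}$ with $u\in\Delta\cap\Z^n$ has order less than $m$
along $\gamma$. These monomials are therefore linearly independent in
$R/\fb_m(C)$. The length of this ring is its dimension over $k$, because
$\fm^m\subseteq\fb_m(C)$ and $R/\fm=k$.

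Rounding coordinates down preserves $\Delta$, so the cubes $u+[0,1)^n$ with
$u\in\Delta\cap\Z^n$ cover $\Delta$. Comparing with the Euclidean volume of
$\Delta$, we obtain
\[
n!\cdot\ell(R/\fb_m(C))
\ \ge\ n!\cdot\#(\Delta\cap\Z^n)
\ \ge\ \frac{m^n}{a_1\cdots a_n}
\ \ge\ \left(\frac{mn}{c}\right)^{n},
\]
where the last step is the inequality of arithmetic and geometric means
together with $a_1+\dots+a_n\le c$. This is \eqref{eq:length}. Dividing by
$m^n$ and letting $m\to\infty$ gives \eqref{eq:main}.

For the last assertion, it suffices to check that
$\codim(\gamma)\ge\jetcodim(\gamma)$ for every arc $\gamma$ on a smooth variety
$X$. In this case $X_p$ is a smooth variety of dimension $(p+1)n$, and the
truncations $X_q\to X_p$ are locally trivial with affine spaces as fibers
\cite[Corollary~2.11]{EM09}. Their limit $\pi_p$ is thus flat. Flat ring
homomorphisms satisfy going-down \cite[Theorem~9.5]{Mat89}, so
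\[
\dim\cO_{X_\infty,\gamma}\ge\dim\cO_{X_p,\pi_p(\gamma)}
=(p+1)n-\dim\overline{\{\pi_p(\gamma)\}}
\]
for every $p$, as required.
\end{proof}

For the corollary, and only there, we need the following known description of
$\widehat a_E$. If $E$ is a prime divisor on a smooth variety $Y$ with a
birational morphism to $X$, then there is an arc $\gamma_E\in X_\infty$, the
generic point of the maximal divisorial set of $E$, such that
\[
\ord_{\gamma_E}=\ord_E \ \text{ on } R
\quad\text{and}\quad
\jetcodim(\gamma_E)=\widehat a_E.
\]
This is \cite[Theorem~3.8]{dFEI08} over the complex numbers, and it follows
from \cite[Theorems~C and~F]{dFD20} over any perfect field.

\begin{proof}[Proof of Corollary~\ref{c:lct}]
Let $E$ be such that $m=\ord_E(\fa)>0$. Then $\pi(\gamma_E)=x$, and
$\fa^r\subseteq\fb_{rm}(\{\gamma_E\})$ for every $r\ge1$. By \eqref{eq:length},
\[
\frac{n!\cdot\ell(R/\fa^r)}{r^n}
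\ge\left(\frac{n\cdot\ord_E(\fa)}{\widehat a_E}\right)^{n}.
\]
The supremum of the right side over all such $E$ is $(n/\mlct(\fa))^n$. The
first inequality of the corollary is the case $r=1$, and the second is the
limit as $r\to\infty$.
\end{proof}

\begin{thebibliography}{dFEM04}

\bibitem[Bai26]{Bai26}
B.~Baily, \emph{A numerical characterization of monomial valuations via
Demailly--Pham's inequality}, preprint (2026), arXiv:2612.35295.

\bibitem[CdFD22]{CdFD22}
C.~Chiu, T.~de Fernex, and R.~Docampo, \emph{Embedding codimension of the space
of arcs}, Forum Math. Pi \textbf{10} (2022), e4.

\bibitem[dFD20]{dFD20}
T.~de Fernex and R.~Docampo, \emph{Differentials on the arc space}, Duke Math.
J. \textbf{169} (2020), 353--396.

\bibitem[dFEI08]{dFEI08}
T.~de Fernex, L.~Ein, and S.~Ishii, \emph{Divisorial valuations via arcs},
Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 425--448; numbering as in
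arXiv:math/0701867.

\bibitem[dFEM03]{dFEM03}
T.~de Fernex, L.~Ein, and M.~Musta\c{t}\u{a}, \emph{Bounds for log canonical
thresholds with applications to birational rigidity}, Math. Res. Lett.
\textbf{10} (2003), 219--236.

\bibitem[dFEM04]{dFEM04}
T.~de Fernex, L.~Ein, and M.~Musta\c{t}\u{a}, \emph{Multiplicities and log
canonical threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.

\bibitem[dFM15]{dFM15}
T.~de Fernex and M.~Musta\c{t}\u{a}, \emph{The volume of a set of arcs on a
variety} (2015), arXiv:1506.06424.

\bibitem[DP14]{DP14}
J.-P.~Demailly and H.~H.~Pham, \emph{A sharp lower bound for the log canonical
threshold}, Acta Math. \textbf{212} (2014), 1--9.

\bibitem[DMO26]{DMO26}
R.~Docampo, L.~E.~Miller, and C.~E.~Overton-Walker, \emph{Derived jet and arc
spaces}, preprint (2026), arXiv:2604.08429.

\bibitem[EM09]{EM09}
L.~Ein and M.~Musta\c{t}\u{a}, \emph{Jet schemes and singularities}, Algebraic
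geometry (Seattle 2005), Proc. Sympos. Pure Math., vol.~80, Part~2, Amer. Math.
Soc., 2009, 505--546.

\bibitem[Eis95]{Eis95}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
Grad. Texts in Math., vol.~150, Springer, 1995.

\bibitem[Mat89]{Mat89}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math.,
vol.~8, Cambridge Univ. Press, 1989.

\bibitem[Mor18]{Mor18}
A.~Moriwaki, \emph{Note on lower estimates of multiplicities}, preprint (2018),
arXiv:1801.00525.

\end{thebibliography}

\end{document}
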